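\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{theorem*}{Theorem}
\newcommand\ex{\mathrm{ex}}
\newcommand\cN{{\mathcal N}}

\title{On codegree powers and counting stars\\ in clique-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a 3-uniform hypergraph $H$, let $e_p(H)$ be the sum of the $p$th powers of its codegrees. Tur\'an proposed the complement of $k$ disjoint cliques of nearly equal order as the $K_{2k+1}^3$-free hypergraph with the most edges. We prove that this hypergraph is the unique maximizer of $e_p$ for every real $p\ge 26k$ and every number of vertices. Earlier results on cliques concerned $K_4^3$ and $K_5^3$ with $p=2$. We also show that for large $p$, Simonovits' critical edge theorem holds for hypergraphs of every uniformity, and we prove an analogue of the Erd\H os--Stone--Simonovits theorem.

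In line with Gerbner's connection between degree powers and counting stars, we also determine the largest number of stars with $p\ge 26k$ edges in a $K_{2k+1}^3$-free hypergraph.
\end{abstract}

\section{Introduction}

Let $r\ge3$ and let $H$ be an $r$-uniform hypergraph ($r$-graph). The \textit{codegree} $d(uv)$ of a pair of vertices is the number of edges containing it. For a real $p\ge 1$ we put $e_p(H)=\sum_{uv}d(uv)^p$, summing over unordered pairs. We write $\ex_p(n,F)$ for the maximum of $e_p$ over the $F$-free $r$-graphs on $n$ vertices, and
\[\pi_p(F)=\limsup_{n\to\infty}\frac{\ex_p(n,F)}{\binom n2\binom{n-2}{r-2}^p}.\]

Since $e_1(H)=\binom r2|E(H)|$, the case $p=1$ is the hypergraph Tur\'an problem. Its central instance is that of the complete $r$-graph $K_t^r$, see the survey \cite{kee}. Split $n$ vertices into $k$ parts whose orders differ by at most one, and let $T_r(n,k)$ consist of the $r$-sets not contained in a part. This $r$-graph is $K^r_{(r-1)k+1}$-free, and $T_3(n,k)$ was Tur\'an's candidate for the largest $K_{2k+1}^3$-free 3-graph.

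Balogh, Clemen and Lidick\'y \cite{bcl,bcl2} posed the clique problem for $r=3$ and $p=2$. With computer-assisted flag algebra arguments they proved $\pi_2(K_4^3)=1/3$ and $\pi_2(K_5^3)=5/8$, and left the larger cliques open. For exact versions of these two results see \cite{tetra,five}, and for recent work with $p=2$ see \cite{dlpv}. Chen, I\v lkovi\v c, Le\'on, Liu and Pikhurko \cite{cillp} extended the problem to arbitrary exponents (they call $e_p$ the $(2,p)$-norm), and obtained results for expansions of graphs and for the generalized triangle. To our knowledge, $\pi_p(K_t^3)$ has not been determined for any $t\ge 6$ and any $p\ge1$.

Degree powers in $F$-free graphs were introduced by Caro and Yuster \cite{cy}. Gerbner \cite{ger} observed that such a sum is a weighted count of stars with positive weights. This makes it a generalized Tur\'an problem in the sense of Alon and Shikhelman \cite{as}. Codegree powers can be viewed similarly. For $j\ge r-1$, the \textit{star} $S_j$ is the $r$-graph on $j+2$ vertices formed by all the $r$-sets that contain a fixed pair, its \textit{center}. Let $\cN(S_j,H)$ be the number of copies of $S_j$ in $H$. If $r=3$, then $S_j$ has $j$ edges and $\cN(S_j,H)=\sum_{uv}\binom{d(uv)}{j}$.

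Our main result solves both problems for every clique of odd order, as soon as the exponent is linear in that order. The number of vertices does not have to be large.

\begin{thm}\label{main}
Let $k\ge 2$, $p\ge 26k$, and let $H$ be an $n$-vertex $K_{2k+1}^3$-free 3-graph not isomorphic to $T_3(n,k)$.

\textbf{(i)} We have $e_p(H)<e_p(T_3(n,k))$.

\textbf{(ii)} If $p$ is an integer and $n\ge p+2$, then $\cN(S_p,H)<\cN(S_p,T_3(n,k))$.
\end{thm}

We did not optimize the constant 26, and we do not settle the smaller exponents, in particular $p=1$ and $p=2$. Some lower bound on $p$ is necessary in \textbf{(i)}. The non-collinear triples of the affine plane of order 3 form a $K_5^3$-free 3-graph with $e_1=216$ and $e_2=1296$, while $T_3(9,2)$ has $e_1=210$ and $e_2=1290$.

For cliques of even order the proof gives an upper bound only.

\begin{corollary}\label{dens}
If $t\ge5$ and $p\ge 13(t-1)$, then
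\[\pi_p(K_t^3)\le 1-\frac{2}{t-1}+\frac2{t-1}\left(1-\frac2{t-1}\right)^p,\]
and equality holds when $t$ is odd.
\end{corollary}

We turn to general forbidden hypergraphs. The \textit{chromatic number} $\chi(F)$ is the least number of colors in a vertex coloring of $F$ without a monochromatic edge. It does not determine the Tur\'an density of a hypergraph. For large exponents, however, it plays the same role as for graphs.

\begin{proposition}\label{limit}
If $F$ is an $r$-graph with $\chi(F)=k+1\ge2$, then $\lim_{p\to\infty}\pi_p(F)=1-1/k$.
\end{proposition}

We call an edge $e$ of $F$ \textit{color-critical} if $\chi(F-e)<\chi(F)$. By a theorem of Simonovits \cite{sim}, when a graph with such an edge is forbidden, the Tur\'an graph is the unique extremal graph for large $n$. Gerbner \cite{ger} proved a version for degree powers, with a possibly unbalanced complete multipartite graph. For hypergraphs we obtain the following characterization.

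\begin{thm}\label{crit}
Let $r\ge3$ and let $F$ be an $r$-graph with $\chi(F)=k+1\ge3$.

\textbf{(i)} If $F$ has a color-critical edge, then there is a $p_0=p_0(F)$ such that for every real $p\ge p_0$ and every sufficiently large $n$, the only $n$-vertex $F$-free $r$-graph attaining $\ex_p(n,F)$ is $T_r(n,k)$.

\textbf{(ii)} Otherwise $\ex_p(n,F)>e_p(T_r(n,k))$ for every $p\ge1$ and $n>(r-1)k$.
\end{thm}

Part \textbf{(i)} applies to $K^r_{(r-1)k+1}$ for all $r\ge 3$ and $k\ge 2$. It also applies to the Fano plane, for which the conclusion was known for $p=1$ \cite{fs,ks} and $p=2$ \cite{hlz}.

Section \ref{two} relates codegree powers to stars and contains the proof of Proposition \ref{limit}. Theorem \ref{main} and Corollary \ref{dens} are proved in Section \ref{three}, and Theorem \ref{crit} in Section \ref{four}.

\section{The connection between codegree powers and counting stars}\label{two}

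For a positive integer $p$ we have $x^p=\sum_{j=1}^pw_j\binom xj$, where $w_j>0$ counts the surjections from a $p$-set to a $j$-set. This is the identity behind \cite{ger}. For 3-graphs it gives
\[e_p(H)=3|E(H)|+\sum_{j=2}^pw_j\cN(S_j,H).\]
Related interpretations of codegree powers appear in \cite{bcl,cillp}.

The forward difference of $\binom xj$ is $\binom x{j-1}$. Hence any function that counts stars with non-negative weights has non-negative differences of every order on the non-negative integers. We will need the first three orders, together with a growth estimate. This lets us prove the two parts of Theorem \ref{main} at once.

\begin{proposition}\label{shape}
Let $N\ge3$ be an integer. Let $f(x)=x^p$ with a real $p\ge3$, or $f(x)=\binom xp$ with an integer $3\le p\le N$. Put $\psi(j)=f(N-j)/f(N)$ for $j=0,\dots,N$. Then $\psi$ is non-increasing, its second differences $\psi(j)-2\psi(j+1)+\psi(j+2)$ are non-negative and non-increasing, and $0\le\psi(j)\le e^{-pj/N}$.
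\end{proposition}

\begin{proof}
The monotonicity statements say that the first three forward differences of $f$ are non-negative. We have just seen this for integer $p$. For real $p\ge 3$ it holds because the first three derivatives of $x^p$ are non-negative. In both cases $\psi(j)\le(1-j/N)^p\le e^{-pj/N}$.
\end{proof}

Stars can also be counted by their vertex sets, and this turns a hypergraph problem into a graph problem. Take a proper $\chi(F)$-coloring of an $r$-graph $F$, and let $K_F$ be the complete multipartite graph whose parts are the color classes. Every edge of $F$ contains an edge of $K_F$. As usual, $\ex(m,K_F)$ is the largest number of edges in an $m$-vertex $K_F$-free graph.

\begin{proposition}\label{starbound}
If $H$ is an $n$-vertex $F$-free $r$-graph and $j\ge r-1$, then $\cN(S_j,H)\le\binom n{j+2}\ex(j+2,K_F)$.
\end{proposition}

\begin{proof}
Fix a set $X$ of $j+2$ vertices. The centers of the stars with vertex set $X$ form a graph on $X$, and every $r$-subset of $X$ that contains an edge of this graph is in $H$. A copy of $K_F$ in this graph would therefore give a copy of $F$ in $H$.
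\end{proof}

For $r=3$ and an integer $p\ge2$ this already yields $\pi_p(F)\le \ex(p+2,K_F)/\binom{p+2}2$. For the general case we normalize. If $H$ has $n$ vertices, let $y(uv)=d(uv)/\binom{n-2}{r-2}$ and $\Lambda_p(H)=\sum_{uv}y(uv)^p$. Let $\Gamma_\delta$ be the graph of the pairs with $y(uv)\ge1-\delta$. In $T_r(n,k)$ the pairs meeting two parts have $y=1$, so
\begin{equation}\label{lower}
\Lambda_p(T_r(n,k))\ge\Big(1-\frac1k\Big)\binom n2.
\end{equation}
Thus Proposition \ref{limit} follows from the next lemma.

\begin{lemma}\label{ess}
Let $\chi(F)=k+1\ge2$ and $\varepsilon>0$. If $p$ and $n$ are large enough in terms of $F$ and $\varepsilon$, then every $n$-vertex $F$-free $r$-graph $H$ has $\Lambda_p(H)\le(1-1/k+\varepsilon)\binom n2$.
\end{lemma}

\begin{proof}
The Erd\H os--Stone--Simonovits theorem \cite{es,esi} states that $\ex(m,K_F)=(1-1/k+o(1))\binom m2$. Fix $j\ge r-1$ with $\ex(j+2,K_F)\le(1-1/k+\varepsilon/3)\binom{j+2}2$, and $0<\delta<1$ with $\delta\binom j{r-2}\le\varepsilon/3$. By the union bound, each edge of $\Gamma_\delta$ is the center of at least $(1-\varepsilon/3)\binom{n-2}j$ copies of $S_j$. As $\binom n{j+2}\binom{j+2}2=\binom n2\binom{n-2}j$, Proposition \ref{starbound} gives $|E(\Gamma_\delta)|\le(1-1/k+2\varepsilon/3)\binom n2$. Every other pair contributes at most $(1-\delta)^p\le\varepsilon/3$ to $\Lambda_p(H)$.
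\end{proof}

\section{Forbidden cliques}\label{three}

In this section $r=3$. For a vertex $v$ of $H$, let $L_v$ be the graph on $V(H)\setminus\{v\}$ in which $ab$ is an edge if $vab$ is \emph{not} an edge of $H$. The degree of $u$ in $L_v$ is $n-2-d(uv)$. Thus codegree powers and star counts depend only on the degree sequences of the graphs $L_v$.

The absence of a large clique can also be seen in these graphs. Given a graph $L$, add a new element $v$ to $V(L)$ and order all the elements uniformly at random. Let $P(L)$ be the probability that the vertices preceding $v$ are independent in $L$. Isolated vertices do not affect $P(L)$, and $P(K_{m-1})=2/m$ for $m\ge 2$. The following is the random ordering argument for the Caro--Tuza bound on independent sets \cite{ct,dms}.

\begin{proposition}\label{order}
If $H$ is $K_t^3$-free, then $\sum_vP(L_v)\le t-1$.
\end{proposition}

\begin{proof}
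Order $V(H)$ at random, and keep the vertices that are not the last vertex of any non-edge. They span a clique, and $v$ is kept with probability $P(L_v)$.
\end{proof}

For $t=2k+1\le n$, equality holds in $T_3(n,k)$. We therefore look for an inequality between $P(L)$ and the degrees of $L$ that is tight for cliques. We start with a lower bound on $P(L)$.

\begin{lemma}\label{union}
Let $m\ge3$ and let $S$ be a set of $m-1$ vertices of $L$ spanning $\rho\binom{m-1}2$ edges. Then
\[P(L)\ge\frac{3-\rho}m-\frac{10}{m^3}\sum_{u\notin S}d_L(u).\]
\end{lemma}

\begin{proof}
Let $A$ be the event that $v$ is among the first three elements of $S\cup\{v\}$. It has probability $3/m$. For each edge $ab$ we subtract the probability that $A$ holds and both $a$ and $b$ precede $v$.

In a random order of $\ell$ elements, the probability that $v$ is in position $i$ and comes after two given elements is $\frac{(i-1)(i-2)}{\ell(\ell-1)(\ell-2)}$. If $ab$ has $j$ endpoints outside $S$, we apply this to $S\cup\{v,a,b\}$, with $\ell=m+j$ and $3\le i\le3+j$. For $j=0,1,2$ we obtain, respectively,
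\[\frac2{m(m-1)(m-2)},\qquad\frac8{(m+1)m(m-1)}\le\frac{10}{m^3},\qquad\frac{20}{(m+2)(m+1)m}\le\frac{20}{m^3}.\]
The edges with $j=0$ contribute $\rho/m$ in total, and the values of $j$ add up to $\sum_{u\notin S}d_L(u)$.
\end{proof}

Fix integers $n\ge5$ and $2\le q<n$, and a function $\psi:\{0,\dots,n-2\}\to[0,1]$ with $\psi(0)=1$ and the following properties.

\medskip
\textbf{(a)} $\psi$ is non-increasing, and the numbers $\sigma_j=\psi(j)-2\psi(j+1)+\psi(j+2)$ are non-negative and non-increasing.

\textbf{(b)} $\psi(j)\le e^{-26j/(q+1)}$ for every $j$.

\textbf{(c)} If $q\le3$, then $\psi(2)<\psi(1)$.
\medskip

The function $\phi=1-\psi$ is non-decreasing and concave, and $\phi(0)=0$. Let $\Phi(L)=\sum_u\phi(d_L(u))$ and
\[c(m)=\Phi(K_{m-1})=(m-1)\phi(m-2),\qquad\Delta_m=c(m+1)-c(m).\]
Finally, put
\[\lambda=\frac2{q(q+1)\Delta_q},\qquad g(m)=\frac2m+\lambda c(m).\]
Here $\Delta_q\ge\phi(q-1)>0$, and $\lambda$ is chosen so that $g(q)=g(q+1)$. We denote this common value by $\mu$.

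\begin{lemma}\label{link}
Every graph $L$ on $n-1$ vertices satisfies $P(L)+\lambda\Phi(L)\ge\mu$. Equality holds exactly when $L$ consists of $K_{q-1}$ or $K_q$ and isolated vertices.
\end{lemma}

\begin{proof}
The listed graphs give equality by the definition of $\mu$.

Suppose first that $q=2$, so $\mu=1$ and $\lambda=1/(6\phi(1))$. The edgeless graph is on the list, so assume that $L$ has $s\ge2$ non-isolated vertices. Then $P(L)\ge2/(s+1)$, with equality only if these vertices form a clique. Hence
\[P(L)+\lambda\Phi(L)\ge\frac2{s+1}+\frac s6=1+\frac{(s-2)(s-3)}{6(s+1)}\ge1.\]
Equality requires a clique of order 2 or 3, and the triangle is excluded by \textbf{(c)}.

From now on $q\ge3$. Let $m_0=\lceil3q/4\rceil$, so $3\le m_0\le q$ and $m_0\le3(q+1)/4$. We have $\lfloor m_0/2\rfloor\ge(q+1)/5$. This is clear for $q=3$, and for $q\ge4$ it follows from $(3q/4-1)/2\ge(q+1)/5$. So \textbf{(b)} gives
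\begin{equation}\label{tail}
\psi(\lfloor m/2\rfloor)\le e^{-26/5}<0.006\qquad\text{for }m_0\le m\le n.
\end{equation}
Writing $\delta_j=\phi(j)-\phi(j-1)$, we have $\Delta_m=\phi(m-1)+(m-1)\delta_{m-1}$. In particular $\Delta_q\ge\phi(q-2)$, and therefore
\begin{equation}\label{mu}
\mu\le\frac2q+\frac{2(q-1)}{q(q+1)}=\frac4{q+1}\le\frac3{m_0}.
\end{equation}
If $q=3$, then the first inequality is strict by \textbf{(c)}. As $\delta_j$ is non-increasing, we have $\psi(\lfloor q/2\rfloor)\ge(\lceil q/2\rceil-1)\delta_{q-1}\ge(q-1)\delta_{q-1}/3$. Thus $\Delta_q<1.02$ by \eqref{tail}, that is,
\begin{equation}\label{lam}
\lambda>\frac2{1.02\,q(q+1)}.
\end{equation}

\begin{clm}\label{ends}
Let $m_0\le m\le n$. Then $g(m)\ge\mu$, with equality only for $m\in\{q,q+1\}$. Furthermore, $3/m+0.68\lambda(m-1)>\mu$.
\end{clm}

\begin{proof}[Proof of Claim]
The difference $g(m+1)-g(m)$ has the same sign as $m(m+1)\Delta_m-q(q+1)\Delta_q$. For the first statement it is thus enough to show that $m(m+1)\Delta_m$ is strictly increasing, i.e., that $(m+2)\Delta_{m+1}>m\Delta_m$ for $m_0\le m\le n-2$. For $i=\lfloor m/2\rfloor\le m-2$, summation by parts and \textbf{(a)} give
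\begin{align*}
\psi(i)&=\psi(m-1)+(m-1-i)\delta_m+\sum_{j=i}^{m-2}(j-i+1)\sigma_j\\
&\ge\binom{\lceil m/2\rceil}2\sigma_{m-2}\ge\frac{m(m-1)}{12}\sigma_{m-2}.
\end{align*}
Since $\delta_{m-1}-\delta_m=\sigma_{m-2}$, we get from \eqref{tail} that
\[(m+2)\Delta_{m+1}-m\Delta_m\ge2\phi(m-1)-m(m-1)\sigma_{m-2}\ge2\cdot0.994-12\cdot0.006>0.\]

For the second statement let $\kappa=\frac4{3q(q+1)}$. We have $0.68\lambda>\kappa$ by \eqref{lam}, and
\[\frac3m+\kappa(m-1)\ge2\sqrt{3\kappa}-\kappa=\frac4{q(q+1)}\Big(\sqrt{q(q+1)}-\frac13\Big)>\frac4{q+1}\ge\mu.\qedhere\]
\end{proof}

Call a vertex of $L$ \textit{heavy} if its degree is at least $(q+1)/18$, and \textit{light} otherwise. Let $S$ be the set of heavy vertices. If there are fewer than $m_0-1$ of them, we add new isolated vertices to both $L$ and $S$ until $|S|=m_0-1$. This changes neither $P(L)$ nor $\Phi(L)$. Let $m=|S|+1$, so $m_0\le m\le n$, and let $S$ span $\rho\binom{m-1}2$ edges.

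Suppose that a light vertex has degree $d>0$. Then $q\ge18$. Using \textbf{(b)}, the concavity of $1-e^{-x}$ and the bound $1-e^{-26/18}>0.76$, we obtain $\phi(d)\ge0.76\cdot18d/(q+1)$. By \eqref{lam},
\[\lambda\phi(d)>\frac{2\cdot0.76\cdot18}{1.02}\Big(\frac{18}{19}\Big)^2\frac d{q^3}>\frac{24d}{q^3}>\frac{10d}{(3q/4)^3}\ge\frac{10d}{m^3}.\]
So the light vertices pay for the error term of Lemma \ref{union}, and
\begin{equation}\label{heavy}
P(L)+\lambda\Phi(L)\ge\frac{3-\rho}m+\lambda\sum_{u\in S}\phi(d_L(u)).
\end{equation}
The inequality is strict if some edge is not contained in $S$. For $u\in S$ let $d'(u)\le m-2$ be the number of its neighbors in $S$. Note that $\sum_{u\in S}d'(u)=\rho(m-1)(m-2)$.

Consider first the case when we added isolated vertices. Then $m=m_0$ and $\rho<1$. Monotonicity and concavity give $\phi(d_L(u))\ge\frac{d'(u)}{m-2}\phi(m-2)$. So the right side of \eqref{heavy} is at least $\rho g(m_0)+(1-\rho)3/m_0$, which is at least $\mu$ by Claim \ref{ends} and \eqref{mu}. We cannot have equality. Indeed, if $q=3$, then $3/m_0>\mu$. If $q\ge4$, then $m_0<q$ and $g(m_0)>\mu$, so equality would force $L$ to be edgeless, but then $P(L)=1>\mu$.

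In the remaining case every vertex of $S$ is heavy. Let
\[\ell(x)=\frac x{m-2}\,\phi(m-2)+0.68\Big(1-\frac x{m-2}\Big).\]
This linear function is increasing, as $\phi(m-2)>0.994$ by \eqref{tail}. Let $d_0=\lceil(q+1)/18\rceil$. We show that $\phi(d)\ge\ell(d)$ for all integers $d$ with $d_0\le d\le m-2$. Equality holds at $m-2$, so by concavity it is enough to check $d=d_0<m-2$. If $d_0\le(m-2)/4$, then $\ell(d_0)\le0.76<\phi(d_0)$. This covers $q\ge18$, where $d_0\le(q+1)/9$ and $m-2\ge(q+1)/2$. In the cases left we have $d_0=1$ and $m\in\{4,5\}$. Then $q\le6$, and $\phi(1)\ge1-e^{-26/7}>0.84\ge\ell(1)$.

It follows that $\phi(d_L(u))\ge\ell(\min\{d_L(u),m-2\})\ge\ell(d'(u))$ for each $u\in S$. Summing over $S$, we see that the right side of \eqref{heavy} is at least
\[\rho\,g(m)+(1-\rho)\Big(\frac3m+0.68\lambda(m-1)\Big).\]
By Claim \ref{ends} this is at least $\mu$. Equality throughout requires that $\rho=1$, $m\in\{q,q+1\}$, and every edge lies in $S$.
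\end{proof}

We can now deduce Theorem \ref{main}. Let us recall its statement.

\begin{theorem*}
Let $k\ge 2$, $p\ge 26k$, and let $H$ be an $n$-vertex $K_{2k+1}^3$-free 3-graph not isomorphic to $T_3(n,k)$.

\textbf{(i)} We have $e_p(H)<e_p(T_3(n,k))$.

\textbf{(ii)} If $p$ is an integer and $n\ge p+2$, then $\cN(S_p,H)<\cN(S_p,T_3(n,k))$.
\end{theorem*}

\begin{proof}
If $n\le2k$, then $T_3(n,k)$ is complete and there is nothing to prove. Let $n>2k$, $N=n-2$ and $q=\lfloor n/k\rfloor$. Take $f(x)=x^p$ in \textbf{(i)} and $f(x)=\binom xp$ in \textbf{(ii)}, and let $\psi(j)=f(N-j)/f(N)$. Proposition \ref{shape} gives \textbf{(a)}, and it gives \textbf{(b)} because $N<k(q+1)$. Property \textbf{(c)} is clear in \textbf{(i)}, and in \textbf{(ii)} we have $q\ge26$.

By the definition of $\Phi$,
\begin{equation}\label{sum}
\sum_{uv}f(d(uv))=f(N)\left(\binom n2-\frac12\sum_v\Phi(L_v)\right).
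\end{equation}
Lemma \ref{link} and Proposition \ref{order} give
\begin{equation}\label{total}
\lambda\sum_v\Phi(L_v)\ge n\mu-\sum_vP(L_v)\ge n\mu-2k.
\end{equation}
Both inequalities are equalities for $T_3(n,k)$, so this 3-graph maximizes \eqref{sum}.

Suppose that $H$ attains the maximum too. Then $\sum_vP(L_v)=2k$, and each $L_v$ consists of a clique of order $q-1$ or $q$ and isolated vertices. If $L_v$ has an edge, let $Q_v$ consist of $v$ and the vertices of this clique. For $a\in Q_v\setminus\{v\}$, all the triples $vab$ with $b\in Q_v\setminus\{v,a\}$ are non-edges, so $Q_v\subseteq Q_a$. By symmetry $Q_a=Q_v$. Hence the non-edges of $H$ form vertex-disjoint complete 3-graphs.

If $q\ge3$, these have order $q$ or $q+1$ and cover all the vertices. Each contributes 2 to $\sum_vP(L_v)$, so there are $k$ of them. If $q=2$, they are single triples. If there are $j$ of them, then $\sum_vP(L_v)=n-j$, so $j=n-2k$. In both cases $H$ is isomorphic to $T_3(n,k)$, a contradiction.
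\end{proof}

\begin{proof}[Proof of Corollary \ref{dens}]
Let $k=(t-1)/2$ and $f(x)=x^p$. The proofs of \eqref{sum} and \eqref{total} did not use that $k$ is an integer. As $\mu=2/q+\lambda c(q)$ and $n/q\ge k$, we get $\sum_v\Phi(L_v)\ge nc(q)$. The bound follows, since $c(q)/n\to\frac1k(1-(1-1/k)^p)$. For odd $t$ it is attained by $T_3(n,k)$.
\end{proof}

\section{The color-critical case}\label{four}

Throughout this section $r\ge3$ and $\chi(F)=k+1\ge3$, and we use the notation of Section \ref{two}. We follow the stability method of Simonovits \cite{sim}. The point is that for large $p$, stability is needed only for the graph $\Gamma_\delta$. The following statement combines the graph removal lemma \cite{efr} with the Erd\H os--Simonovits stability theorem \cite{sim}.

\begin{thm}[\cite{efr,sim}]\label{stab}
For every graph $K$ with $\chi(K)=k+1\ge3$ and every $\xi>0$ there is a $\xi'>0$ such that the following holds for large $n$. If an $n$-vertex graph has at least $(1-1/k-\xi')n^2/2$ edges and at most $\xi'n^{|V(K)|}$ copies of $K$, then it has a $k$-partition with at most $\xi n^2$ edges inside the parts.
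\end{thm}

We first prove Theorem \ref{crit} under a minimum degree condition.

\begin{lemma}\label{mindeg}
If $F$ has a color-critical edge, then there are $\eta>0$ and $p_1$ such that the following holds for $p\ge p_1$ and sufficiently large $n$. If $H$ is an $n$-vertex $F$-free $r$-graph with $\sum_uy(uv)^p\ge(1-1/k-\eta)n$ for every vertex $v$, then $\Lambda_p(H)\le\Lambda_p(T_r(n,k))$, with equality only for $T_r(n,k)$.
\end{lemma}

\begin{proof}
We use positive constants $\gamma\gg\alpha\gg\beta\gg\xi\gg\eta\gg\delta$, each small in terms of $F$ and the earlier ones. Then we take $p$ large, and finally $n$ large.

Let $h=|V(F)|$ and let $e_0$ be a color-critical edge. Let $C_1,\dots,C_k$ be the classes of a proper coloring of $F-e_0$, with $e_0\subseteq C_1$, and fix $w\in e_0$. Moving $w$ to a class of its own gives a proper coloring of $F$. We define $K_F$ using this coloring.

Let $\Gamma=\Gamma_\delta$. As $(1-\delta)^p\le\eta$, the minimum degree of $\Gamma$ is at least $(1-1/k-2\eta)n$. An embedding of $K_F$ into $\Gamma$ must send some edge of $F$ to a non-edge of $H$. That edge of $F$ contains an edge of $K_F$, and a pair in $\Gamma$ has at most $\delta n^{r-2}$ ordered extensions to a non-edge. So there are at most $|E(F)|\delta n^h$ such embeddings.

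Take a partition $V_1,\dots,V_k$ with the fewest edges of $\Gamma$ inside the parts. By Theorem \ref{stab} there are at most $\xi n^2$ such edges. Call a set \textit{inner} if it is contained in a part, and \textit{crossing} otherwise. There are $(1-1/k)n^2/2-\frac12\sum_i(|V_i|-n/k)^2$ crossing pairs, and at least $(1-1/k)n^2/2-2\xi n^2$ of them are in $\Gamma$. Hence at most $2\xi n^2$ crossing pairs are not in $\Gamma$, and $\big||V_i|-n/k\big|\le2\sqrt\xi\,n$ for each $i$. We call a crossing $r$-set \textit{missing} if it is not an edge of $H$.

\begin{clm}\label{vert}
Every vertex is in at most $3\beta n^{r-1}$ missing sets.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose that $v$ has at least $\beta n$ neighbors in $\Gamma$ in its own part. By the choice of the partition, it has that many in every part. Map $w$ to $v$, and for each $i$ map the vertices of $C_i\setminus\{w\}$ to neighbors of $v$ in $V_i$. There are at least $(\beta n)^{h-1}$ such maps. Of these, $O(n^{h-2})$ are not injective, and at most $2h^2\xi n^{h-1}$ use a crossing pair outside $\Gamma$. Among the others, at most $|E(F)|\delta n^{h-1}$ send an edge of $F$ to a non-edge. (For an edge containing $w$, we count the extensions of a pair containing $v$.) Some map remains and gives a copy of $F$, which is impossible.

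So $v$ has fewer than $\beta n$ neighbors in its own part. By the minimum degree condition, it is in at most $2\beta n$ crossing pairs outside $\Gamma$. Each missing set through $v$ contains a crossing pair through $v$, so there are at most $(2\beta+\delta)n^{r-1}$ of them.
\end{proof}

Call an inner set $A$ with $1\le|A|<r$ \textit{bad} if it is contained in at least $\gamma n^{r-|A|}$ missing sets.

\begin{clm}\label{bad}
Every inner edge of $H$ contains a bad set, and every inner pair $ab$ has $y(ab)\le1-\alpha$.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose that an edge $e$, say inside $V_1$, contains no bad set. Map $e_0$ onto $e$, and for each $i$ map the vertices of $C_i\setminus e_0$ into $V_i$. There are at least $(n/2k)^{h-r}$ injective maps of this kind. Any edge $e'\ne e_0$ of $F$ is sent to a crossing set, and this set is missing for at most $r!\gamma n^{h-r}$ of the maps. Indeed, if $e'\cap e_0\ne\emptyset$, then its image is not bad. If $e'\cap e_0=\emptyset$, we use that there are at most $3\beta n^r$ missing sets altogether. As $\gamma$ is small, we find a copy of $F$, a contradiction.

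Suppose now that an inner pair $ab$ has $y(ab)>1-\alpha$. Together with Claim \ref{vert}, this shows that each $A_0\subseteq\{a,b\}$ is in at most $\alpha n^{r-|A_0|}$ missing sets. By double counting, at most $2^r(\alpha/\gamma)n^{i-|A_0|}$ bad sets $A$ of size $i$ satisfy $A\cap\{a,b\}=A_0$. For each of them, $A\cup\{a,b\}$ is in at most $n^{r-2-i+|A_0|}$ sets of size $r$. So at most $4r2^r(\alpha/\gamma)n^{r-2}$ of the $r$-sets through $ab$ contain a bad set, and at most $\alpha n^{r-2}$ are non-edges. But at least $(n/2k)^{r-2}/r!$ inner $r$-sets contain $ab$. One of them is an edge without a bad subset, contradicting the first statement.
\end{proof}

Let $M$ be the number of missing sets. There are at most $\binom riM/(\gamma n^{r-i})$ bad sets of size $i$, so $H$ has at most $2^rM/\gamma$ inner edges. Let $H_0$ consist of all the crossing $r$-sets, and let $D=\binom{n-2}{r-2}$. We compare $H$ with $H_0$. A crossing pair loses $1-y^p\ge1-y$, so these pairs lose at least $M/D$ in total. By Claim \ref{bad}, an inner pair contained in $j$ inner edges gains at most $p(1-\alpha)^{p-1}j/D$. For large $p$ we obtain
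\[\Lambda_p(H)-\Lambda_p(H_0)\le-\frac MD+p(1-\alpha)^{p-1}\binom r2\frac{2^rM}{\gamma D}\le-\frac M{2D}.\]
If $M=0$, then there are no inner edges and $H=H_0$.

It remains to balance the parts. We have $\Lambda_p(H_0)=\binom n2-\sum_i\big(\binom{|V_i|}2-R(|V_i|)\big)$, where
\[R(x)=\binom x2\left(1-\binom{x-2}{r-2}\Big/D\right)^p.\]
For real $x\in[n/2k,n]$, the base of the power lies in $[0,1-c]$ for some $c=c(r,k)>0$. Therefore $|R''(x)|=O_{r,k}(p^2(1-c)^{p-2})$, which is less than 1 for large $p$. So $\binom x2-R(x)$ is strictly convex on this interval, and the balanced partition is the only optimal one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
For \textbf{(ii)}, add an edge inside a part of $T_r(n,k)$. This increases $e_p$. It does not create $F$, since otherwise $F$ would become $k$-colorable after deleting one edge.

For \textbf{(i)}, take $\eta$ from Lemma \ref{mindeg}, let $\varepsilon=\eta/(10r)$, and let $p$ and then $n$ be large. For an $m$-vertex $F$-free $r$-graph $H$, let $s(H)=\Lambda_p(H)-\Lambda_p(T_r(m,k))$. Suppose that $m$ is large, $s(H)\ge0$, and some vertex $v$ has $\sum_uy(uv)^p<(1-1/k-\eta)m$. We show that
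\begin{equation}\label{step}
s(H-v)\ge s(H)+\eta m/2.
\end{equation}

Consider a pair avoiding $v$, with normalized codegree $y$ in $H$ and $y'$ in $H-v$. The number of non-edges through it does not increase, so $1-y'\le\frac{m-2}{m-r}(1-y)$. By convexity,
\[y^p-(y')^p\le\frac{r-2}{m-r}\,py^{p-1}(1-y)\le\frac{2(r-2)}{m-r}\,(y^{p/2}-y^p),\]
where the second step uses $1-y^{p/2}\ge\frac p2y^{p/2-1}(1-y)$. Lemma \ref{ess} with exponent $p/2$, together with \eqref{lower} and $s(H)\ge0$, gives $\Lambda_{p/2}(H)-\Lambda_p(H)\le\varepsilon\binom m2$. Hence
\[\Lambda_p(H)-\Lambda_p(H-v)\le(1-1/k-\eta+r\varepsilon)m.\]
On the other hand, passing from $T_r(m-1,k)$ to $T_r(m,k)$ adds at least $(1-1/k)(m-1)$ crossing pairs. The normalized codegree of an inner pair changes by $O(1/m)$ and stays at most $1-c$, so the inner pairs lose $O(p(1-c)^{p-1}m)$ in total. Thus $\Lambda_p(T_r(m,k))-\Lambda_p(T_r(m-1,k))\ge(1-1/k-\varepsilon)m$, and \eqref{step} follows.

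Now let $H$ attain $\ex_p(n,F)$, so $s(H)\ge0$. Delete vertices as above for as long as possible. After $\lceil n/2\rceil$ deletions we would have $s\ge\eta n^2/8$, while $s\le\varepsilon n^2$ by Lemma \ref{ess} and \eqref{lower}. So the process stops at an $r$-graph $H'$ with at least $n/2$ vertices. Lemma \ref{mindeg} applies to $H'$ and gives $s(H')\le0$. By \eqref{step} no vertex was deleted and $s(H)=0$, so $H$ is isomorphic to $T_r(n,k)$.
\end{proof}

\end{document}
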